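\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the exponential lower bound]{A short proof of the exponential lower bound for the eigenvalues of the time-frequency localization operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kulikov's theorem that the eigenvalue $\lambda_n(c)$ of the time-frequency localization operator with $n=[(1-\eps)c]$ is at least $1-\delta^c$ for some $\delta=\delta(\eps)<1$. We obtain the explicit value $\delta=(1-\eps/2)^\eps$, valid as soon as $n\ge 1$. The proof applies the min-max principle to trigonometric polynomials with a zero of high order, and it needs only integration by parts and Plancherel's theorem.
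\end{abstract}
\maketitle

\section{Introduction}
We normalize the Fourier transform on $L^2(\R)$ by
$$\F f(\xi)=\hat f(\xi)=\int_\R f(x)e^{-2\pi i x\xi}\,dx.$$
Given two bounded intervals $T,\Omega\subset\R$, let $P_T$ be the operator of multiplication by $\chi_T$ and let $Q_\Omega=\F^{-1}P_\Omega\F$. The time-frequency localization operator $S_{T,\Omega}=P_TQ_\Omega P_T$ is compact, self-adjoint and non-negative. Translations, modulations and dilations show that its spectrum is determined by the number $c=|T||\Omega|$. We denote its positive eigenvalues by $\lambda_1(c)\ge\lambda_2(c)\ge\ldots$; all of them are less than $1$.

For large $c$, about $c$ of the eigenvalues are close to $1$. They are followed by the plunge region, whose width is of order $\log c$ and in which the eigenvalues fall almost to $0$. This picture goes back to Slepian \cite{Sle} and to Landau and Widom \cite{Lan}, and a non-asymptotic version of it is due to Karnik, Romberg and Davenport \cite{Kar}.

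We are concerned with the size of $1-\lambda_n(c)$ before the plunge region. When $n$ is a fixed fraction of $c$, the estimates of \cite{Kar} bound it by $e^{-\kappa c/\log c}$ for some $\kappa>0$. For fixed $n$, on the other hand, Fuchs \cite{Fuc} proved that it equals $e^{-\pi c+O(\log c)}$. Bonami, Jaming and Karoui \cite{Jam} obtained an exponential bound for $n\le 0.58c$, and Kulikov reached every fraction less than $1$. Below, $[t]$ and $\lceil t\rceil$ stand for $t$ rounded down and up to an integer.

\begin{theorem}[{\cite[Theorem 1.4]{Kul1}}]\label{Kulikov}
For every $0<\eps<1$ there is $\delta=\delta(\eps)\in(0,1)$ such that $\lambda_{[(1-\eps)c]}(c)\ge 1-\delta^c$ for all sufficiently large $c$.
\end{theorem}

In a later paper he also determined the order of the exponent as $n$ approaches $c$.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{Kul2}}]\label{Kulikov sharp}
There are $c_0,\eta>0$ such that for $c>c_0$ and $n<c$
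\begin{equation}\label{sharp eq}
\lambda_n(c)>1-\exp\left(-\eta\,\frac{c-n}{\log\frac{2c}{c-n}}\right).
\end{equation}
For $n<c-\log^2c$ the opposite inequality holds with another absolute constant in place of $\eta$.
\end{theorem}

The purpose of this note is to give a short and elementary proof of Theorem \ref{Kulikov}, in the following explicit form.

\begin{theorem}\label{main}
For all $c>0$ and all positive integers $n,m$ we have
\begin{equation}\label{main eq}
\lambda_n(c)\ge 1-\left(\frac{n+m-1}{c}\right)^{2m}.
\end{equation}
In particular, if $0<\eps<1$ and $n=[(1-\eps)c]\ge1$, then
$$\lambda_n(c)>1-\delta^c,\qquad\text{where }\ \delta=\left(1-\frac{\eps}{2}\right)^{\eps}<1.$$
\end{theorem}

The original proof of Theorem \ref{Kulikov} applies the min-max principle to time-frequency shifts of Hermite functions. The shifts come from a packing of a square by disks, and the tails and inner products are estimated through the Bargmann transform. The proof of \eqref{sharp eq} in \cite{Kul2} uses an almost biorthogonal system in the Paley--Wiener space, adapted to a dyadic decomposition. A simpler system, made of shifts of a sinc function multiplied by a rapidly decaying window, is outlined in \cite[Section 1.3]{Kul2}. In each of these approaches one estimates the tails of individual functions and then has to show that their linear combinations do not cancel too much. Kulikov and Dam Larsen \cite{KDL} found a different route to \eqref{sharp eq}. They count the intermediate eigenvalues by studying $S_{T,\Omega}-S_{T,\Omega}^2$ with a Whitney decomposition and Schatten quasi-norms.

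We also use the min-max principle, but we define the subspace by linear equations and treat all of its elements at once. Start with the trigonometric polynomials on $[0,1]$ that have $n+m$ consecutive frequencies. Once they are extended by zero, their Fourier transforms decay slowly because of the jumps at the endpoints. By periodicity, just $m$ linear conditions remove the jumps of the function and of its first $m-1$ derivatives at both endpoints. After that the moment of order $2m$ of $|\hat f|^2$ can be computed exactly, and Chebyshev's inequality gives \eqref{main eq}.

Such subspaces are not new. Trigonometric polynomials satisfying Dirichlet conditions of high order serve as test functions for the eigenvalues of the polyharmonic operator on an interval, see Mieth \cite[Section 5]{Mie}, and the moment bound in \eqref{chain} below is in essence the known upper bound for those eigenvalues. Our contribution is the observation that this bound, with $m$ proportional to $c$, proves Theorem \ref{Kulikov}. We have not seen this in the literature.

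With a little more work, which is not needed for Theorem \ref{Kulikov}, the same subspace gives the correct order of the exponent as well.

\begin{theorem}\label{refined}
Let $1\le n<c$ and put $L=\left\lceil\log_2\frac{2c}{c-n}\right\rceil$ and $r=\left[\frac{c-n}{4L}\right]$. Then $\lambda_n(c)\ge 1-9^{-r}$.
\end{theorem}

If $c-n\ge 4L$, then $r\ge\frac{c-n}{8L}$ and $L\le 2\log_2\frac{2c}{c-n}$, so we recover \eqref{sharp eq} with $\eta=0.09$. For the remaining $O(\log c)$ values of $n$ Theorem \ref{refined} gives no information. Its proof uses a product of the kind introduced by Newman \cite{New} to approximate $|x|$. The idea of bounding singular values by means of a rational function that is small on one set and large on another is taken from Beckermann and Townsend \cite{Bec}; their results were applied to the plunge region in \cite{Kar}.

Section 2 records the form of the min-max principle that we use. The subspace is constructed in Section 3, and Theorem \ref{main} is deduced in Section 4. Section 5 contains the proof of Theorem \ref{refined}. None of the results quoted above is used in the proofs.

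\section{Min-max principle}\label{minmax}
From now on $T=[0,1]$ and $\Omega=[-\frac c2,\frac c2]$, and $\|\cdot\|$ is the norm of $L^2(\R)$. If $f$ vanishes outside $[0,1]$, then $P_Tf=f$, and Plancherel's theorem gives
$$\langle S_{T,\Omega}f,f\rangle=\langle Q_\Omega f,f\rangle=\|f\|^2-\int_{|\xi|>c/2}|\hat f(\xi)|^2\,d\xi.$$
Any subspace of dimension at least $n$ contains a function $f\ne0$ orthogonal to the first $n-1$ eigenfunctions, and for this function $\langle S_{T,\Omega}f,f\rangle\le\lambda_n(c)\|f\|^2$. Therefore, to prove that $\lambda_n(c)\ge1-\theta$, it is enough to find a subspace of dimension at least $n$ whose elements vanish outside $[0,1]$ and satisfy
\begin{equation}\label{tail}
\int_{|\xi|>c/2}|\hat f(\xi)|^2\,d\xi\le\theta\|f\|^2.
\end{equation}

\section{Construction of the subspace}\label{construction}
Fix positive integers $n,m$ and consider the frequencies
$$\omega_k=k-\frac{n+m+1}{2},\qquad 1\le k\le n+m.$$
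They satisfy $|\omega_k|\le\frac{n+m-1}{2}$. Since they differ by integers, the functions $e_k(x)=e^{2\pi i\omega_kx}\chi_{[0,1]}(x)$ are orthonormal. Let $V$ be the space of all $f=\sum_k a_ke_k$, $a_k\in\Cm$, for which the function $p(x)=\sum_k a_ke^{2\pi i\omega_kx}$ satisfies
\begin{equation}\label{conditions}
p(0)=p'(0)=\ldots=p^{(m-1)}(0)=0.
\end{equation}
These are $m$ homogeneous linear equations in $n+m$ unknowns, so $\dim V\ge n$.

\begin{proposition}\label{proposition}
Let $f=\sum_k a_ke_k\in V$ and let $A$ be a polynomial of degree at most $m$. Then $A\hat f$ is the Fourier transform of $\sum_k A(\omega_k)a_ke_k$. In particular,
\begin{equation}\label{identity}
\int_\R|A(\xi)\hat f(\xi)|^2\,d\xi=\sum_k|A(\omega_k)a_k|^2.
\end{equation}
\end{proposition}

\begin{proof}
We have $p(x+1)=(-1)^{n+m+1}p(x)$, so the derivatives in \eqref{conditions} vanish at $1$ as well. Hence, for $0\le j\le m$, we can integrate by parts $j$ times without boundary terms:
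$$\xi^j\hat f(\xi)=\xi^j\int_0^1p(x)e^{-2\pi ix\xi}\,dx=\int_0^1\frac{p^{(j)}(x)}{(2\pi i)^j}\,e^{-2\pi ix\xi}\,dx=\sum_k\omega_k^ja_k\hat e_k(\xi).$$
The first claim follows by linearity, and \eqref{identity} follows from it by Plancherel's theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $f=\sum_k a_ke_k\in V$. By \eqref{identity} with $A(\xi)=(2\xi/c)^m$,
\begin{equation}\label{chain}
\begin{aligned}
\int_{|\xi|>c/2}|\hat f(\xi)|^2\,d\xi&\le\int_\R\left(\frac{2\xi}{c}\right)^{2m}|\hat f(\xi)|^2\,d\xi\\
&=\sum_k\left(\frac{2\omega_k}{c}\right)^{2m}|a_k|^2\le\left(\frac{n+m-1}{c}\right)^{2m}\|f\|^2.
\end{aligned}
\end{equation}
This is an estimate of the form \eqref{tail} on a subspace of dimension at least $n$, which proves \eqref{main eq}.

For $n=[(1-\eps)c]$ we take $m=\lceil\eps c/2\rceil$. Then $n+m-1<(1-\frac\eps2)c$ and $2m\ge\eps c$, so
$$1-\lambda_n(c)<\left(1-\frac\eps2\right)^{2m}\le\left(1-\frac\eps2\right)^{\eps c}=\delta^c.$$
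This completes the proof of Theorem \ref{main}, and with it the proof of Theorem \ref{Kulikov}. \qed

\section{Proof of Theorem \ref{refined}}
There is nothing to prove if $r=0$. Otherwise, we take the space $V$ from Section \ref{construction} with $m=2Lr\le\frac{c-n}{2}$. Put $y(\xi)=1-(2\xi/c)^2$ and consider two polynomials of degree $m$,
$$A(\xi)=\prod_{j=1}^L\left(y(\xi)-2^{-j}\right)^r,\qquad B(\xi)=\prod_{j=1}^L\left(y(\xi)+2^{-j}\right)^r.$$
For $|\xi|>\frac c2$ we have $y(\xi)<0$, and therefore $|B(\xi)|\le|A(\xi)|$.

Next we compare $A$ and $B$ at the points $\omega_k$. Since $2|\omega_k|\le n+m\le\frac{c+n}{2}<c$, we have
$$1\ge y(\omega_k)\ge1-\frac{2|\omega_k|}{c}\ge\frac{c-n}{2c}\ge2^{-L}.$$
Thus $2^{-j}\le y(\omega_k)\le2^{1-j}$ for some $1\le j\le L$. The ratio $|y(\omega_k)-2^{-j}|/(y(\omega_k)+2^{-j})$ is at most $\frac13$ for this $j$ and at most $1$ for every other $j$. Consequently, $|A(\omega_k)|\le3^{-r}|B(\omega_k)|$.

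To each $f=\sum_k a_ke_k\in V$ we assign the function $g=\sum_k B(\omega_k)a_ke_k$, which vanishes outside $[0,1]$. All the numbers $B(\omega_k)$ are positive, so these functions $g$ form a subspace of dimension $\dim V\ge n$. Proposition \ref{proposition} shows that $\hat g=B\hat f$, and by \eqref{identity}
$$\int_{|\xi|>c/2}|\hat g(\xi)|^2\,d\xi\le\int_\R|A(\xi)\hat f(\xi)|^2\,d\xi=\sum_k|A(\omega_k)a_k|^2\le9^{-r}\sum_k|B(\omega_k)a_k|^2=9^{-r}\|g\|^2.$$
By Section \ref{minmax}, $\lambda_n(c)\ge1-9^{-r}$. \qed

\end{document}
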